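\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\def\mf{\mathfrak}
\def\cal{\mathcal}
\def\<{\langle}
\def\>{\rangle}
\def\l{\lambda}
\def\K{\mf K}
\def\O{\mf O}
\def\f{\mf f}
\def\g{\mf g}
\def\M{\mf M}
\def\Y{\cal Y}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Macdonald polynomials and height zeta functions]
{Macdonald polynomials and height zeta functions of quiver varieties of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

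\begin{abstract}
We prove that the coefficients of the Macdonald polynomials
$P_\l(q,t)$ of type $A$ are the height zeta functions of Nakajima
quiver varieties over a non--archimedean local field. The parameter $q$
is the cardinality of the residue field and $t=q^{-s}$ is the variable
of the zeta function. The formula is deduced from an exact evaluation
of a family of orbital integrals on $\mf{gl}_n$, valid for every
integral conjugacy class.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section*{Introduction}

On the boundary of their parameter space, Macdonald polynomials have
classical meanings. When $q$ degenerates they become the zonal
spherical functions of $\mf p$--adic groups \cite{mac-sph}, and Ion
\cite{ion} showed that the same degeneration of the nonsymmetric
polynomials gives Iwahori matrix coefficients of unramified principal
series. When $t$ degenerates they become characters of affine Demazure
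modules \cite{sanderson, ion-dem}. In type $A$ these characters also
count points of quiver varieties over finite fields. In both
degenerations the surviving parameter can be read as the size of a
residue field, and the other parameter is lost.

Interpretations which retain both parameters have come from quantum
groups \cite{ek}, Hilbert schemes \cite{haiman} and Laumon spaces
\cite{bfs}. The one closest to $\mf p$--adic analysis is due to Mellit
\cite{mellit}, who obtained the \emph{modified} Macdonald polynomials by
counting nilpotent endomorphisms over a ring of formal power series. A
second close precedent lies over finite fields. Ram \cite{ram}, solving
a problem from \cite{bcrr}, expressed the number of subspaces with a
given growth under a linear operator in terms of the polynomials
$P_\l(q,0)$.

In this paper we realize the polynomials $P_\l(q,t)$ themselves as
integrals over a local field $\K$ with residue cardinality $q$. For a
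partition $\l$ and a composition $\mu$ of $n$, let $\M_{\l\mu}$ be the
part of the cotangent bundle of the variety of flags of type $\mu$ which
lies over the transversal slice to the nilpotent orbit with Jordan
type $\l'$. These are the quiver varieties of type $A$
\cite{nakajima, maffei, mv}. They carry a canonical volume form $\omega$
and a natural height $H$. Theorem \ref{main} states that
$$
P_\l(X;q,q^{-s})=\sum_\mu \Big(q^{\frac12\dim \M_{\l\mu}}
\int_{\M_{\l\mu}(\K)}H^{-s}\,|\omega|\Big)\, m_\mu(X).
$$
The integral points contribute the Demazure character, and the second
parameter records how the volume is distributed outside them. The
formula follows from Theorem \ref{density}, which computes the orbital
integrals of $H^{-s}$ at all integral elements of $\mf{gl}_n$ and shows
that they depend only on the reduction of the element. Its constant term
in $t$ is the case of generating subspaces in Ram's theorem. The same
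result gives integral formulas for the expansions of $P_\l$ in Demazure
characters and in power sums (Theorem \ref{demazure} and Corollary
\ref{values}).

No explicit formula for $P_\l$ enters the proof. As in \cite{haiman,
mellit}, we identify it by two triangularity properties. The first is a
rank inequality. The second comes from a symmetry familiar in control
theory, the invariance of a linear system under feedback, which makes
the plethystic substitution $X\mapsto X/(1-t)$ into a sum over lattices.

The scope of the result is limited in three ways. It treats the
symmetric polynomials only, so it does not extend the nonsymmetric
theorem of \cite{ion} to finite $q$. The integrals converge for $q>1>t$,
so they do not settle the positivity conjectures of Stanley and Haglund,
which concern $0<q,t<1$. Finally, it is confined to type $A$; we explain
in Section \ref{other} why no such formula can hold in types $D$ and $E$.

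Sections 1 and 2 collect the facts we need about symmetric functions and
about invariant functions over a finite field. Section 3 introduces the
slice and its height. The orbital integrals are computed in Section 4,
and the zeta functions in Section 5.

\section{Macdonald polynomials}

\subsection{} We follow the notation of \cite{macdonald}. In particular,
$m_\mu$, $h_\mu$, $p_\mu$ are the monomial, complete and power sum
symmetric functions, $\<\cdot,\cdot\>$ is the scalar product for which
$\<h_\l,m_\mu\>=\delta_{\l\mu}$, and $\leq$ is the dominance order. For a
rational function $c(q,t)$, the symbols $F[cX]$ and $F[c]$ denote the
images of $F$ under $p_r\mapsto c(q^r,t^r)p_r$ and $p_r\mapsto
c(q^r,t^r)$. The arm, leg, co--arm and co--leg of a box are $a,l,a',l'$.
For a composition $\mu$ of $n$, whose parts may vanish, we put
$$
(q)_n=\prod_{i=1}^n(1-q^i),\qquad
\binom{n}{\mu}_q=\frac{(q)_n}{\prod_i(q)_{\mu_i}},\qquad
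d_\mu=\sum_{i<j}\mu_i\mu_j .
$$

\subsection{} Write $P_\l(X;q,t)=\sum_{\mu\leq\l}u_{\l\mu}(q,t)m_\mu$,
where $u_{\l\l}=1$. For a composition $\mu$, we define $u_{\l\mu}$ by
sorting the parts of $\mu$. The coefficients become polynomials after
multiplication by $\prod_{\square\in\l}(1-q^at^{l+1})$; see \cite{hhl}.
The Cauchy identity \cite[VI.4, VI.6]{macdonald} is equivalent to
\begin{equation}\label{cauchy}
h_\mu\Big[\frac{1-t}{1-q}X\Big]=\sum_{\nu\geq\mu}b_\nu u_{\nu\mu}P_\nu,
\qquad b_\nu=\prod_{\square\in\nu}\frac{1-q^at^{l+1}}{1-q^{a+1}t^{l}} .
\end{equation}
From now on $q$ is a prime power and $t$ is an indeterminate. All the
coefficients above then belong to $\C[[t]]$.

\begin{Lm}\label{characterization}
Let $Z$ be a symmetric function of degree $|\l|$ over $\C[[t]]$. Assume
that $Z$ is a combination of the $m_\mu$ with $\mu\leq\l$, and that
$Z[\frac{1-q}{1-t}X]$ is a combination of the $h_\mu$ with $\mu\geq\l$.
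Then $Z=cP_\l$, where $c$ is the coefficient of $m_\l$ in $Z$.
\end{Lm}
\begin{proof}
By the first assumption $Z$ involves only the $P_\nu$ with $\nu\leq\l$.
By the second assumption and (\ref{cauchy}) it involves only those with
$\nu\geq\l$.
\end{proof}

\section{Invariant functions over a finite field}

\subsection{} Let $\f$ be the field with $q$ elements, let
$\bar\g=\End(\f^n)$, and let $\cal C_n$ be the space of conjugation
invariant complex functions on $\bar\g$. The average over a finite set
$A$ is denoted by $\Av_A$. A flag of type $\mu$ is a chain of subspaces
$0=\cal F_0\subset\cal F_1\subset\cdots$ of $\f^n$ with $\dim\cal F_i/\cal
F_{i-1}=\mu_i$. There are $\binom n\mu_q$ such flags. Let $\bar{\mf
p}_\mu$ be the block upper triangular matrices of type $\mu$, and let
$\bar{\mf n}^+_\mu$, $\bar{\mf n}^-_\mu$ be the strictly upper and strictly
lower block triangular ones. The last two spaces have dimension $d_\mu$.

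We say that a nilpotent operator $z$ has \emph{shape} $\kappa$ if
$\dim\ker z^i=\kappa_1+\cdots+\kappa_i$ for all $i$. Let $n_\mu(z)$ be the
number of flags of type $\mu$ with $z\cal F_i\subset\cal F_{i-1}$ for all
$i$. The commutativity and triangularity of the Hall algebra \cite[II
(2.1), (2.3)]{macdonald} show that $n_\mu$ does not depend on the order of
the parts of $\mu$, and that for a partition $\mu$
\begin{equation}\label{hall}
n_\mu(z)=0\ \text{ unless $z$ is nilpotent of shape }\kappa\geq\mu,
\qquad n_\mu(z)=1\ \text{ if }\kappa=\mu .
\end{equation}

Fix a nontrivial additive character $\psi$ of $\f$, and define the
Fourier transform by $\hat\phi(z)=\sum_y\phi(y)\psi(\tr yz)$. Let
$N_\mu(y)$ be the number of $y$--stable flags of type $\mu$.

\begin{Lm}\label{fourier}
The function $N_\mu$ does not depend on the order of the parts of $\mu$,
and the functions $N_\mu$ indexed by partitions are linearly independent.
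If $\phi\in\cal C_n$ and $\hat\phi$ is supported on nilpotent elements of
shape at least $\l$, then $\phi$ is a combination of the $N_\mu$ with
$\mu\geq\l$.
\end{Lm}
\begin{proof}
The orthogonal complement of $\bar{\mf p}_\mu$ for the trace form is
$\bar{\mf n}^+_\mu$. Hence $\hat N_\mu=q^{n^2-d_\mu}n_\mu$, and the claims
follow from (\ref{hall}).
\end{proof}

Let $\cal U_n$ be the span of the $N_\mu$. We define a linear isomorphism
$\ch$ from $\cal U_n$ to the symmetric functions of degree $n$ by $\ch
N_\mu=h_\mu$.

\subsection{} For $\phi\in\cal C_n$, define
$\Res^\pm_\mu\phi\in\bigotimes_i\cal C_{\mu_i}$ by averaging $\phi$ over the
translates by $\bar{\mf n}^\pm_\mu$ of a block diagonal matrix. For
$\chi\in\bigotimes_i\cal C_{\mu_i}$, let $\Ind_\mu\chi(y)$ be the sum, over
the $y$--stable flags of type $\mu$, of the value of $\chi$ on the
operators which $y$ induces on the successive quotients. The next lemma
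is the Lie algebra version of the Hopf algebra structure in
\cite{zelevinsky}.

\begin{Lm}\label{hopf}
The operators $\Ind_\mu$ and $\Res_\mu^\pm$ preserve the spaces $\cal U$
and their tensor products. Under $\ch$, the first becomes
multiplication. For either sign, the second sends $F$ to the component of
multidegree $\mu$ of $F[X^{(1)}+X^{(2)}+\cdots]$.
\end{Lm}
\begin{proof}
The assertion on $\Ind_\mu$ is clear. For restriction it suffices to
treat two blocks. Write $\f^n=A\oplus B$, fix operators on $A$ and $B$, and
add to their direct sum a uniformly random element of $\Hom(B,A)$. A flag
in $\f^n$ induces flags in $A$ and in $\f^n/A=B$. Fix two such flags, and
let $e$ be the codimension in $\Hom(B,A)$ of the maps which respect them.
Exactly $q^e$ flags in $\f^n$ induce this pair. Each is stable with
probability $q^{-e}$ if both induced flags are stable, and is never
stable otherwise. Therefore $N_\nu$ restricts to
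$\sum_{\alpha+\beta=\nu}N_\alpha\otimes N_\beta$, which is the coproduct of
$h_\nu$.
\end{proof}

\subsection{} For $y\in\bar\g$ let $F_y=\sum_\mu N_\mu(y)m_\mu$, the sum
being over partitions of $n$. This is the invariant flag generating
function of \cite{ram}.

\begin{Lm}\label{evaluation}
Let $\phi\in\cal U_n$. Then
\begin{enumerate}
\item $\phi(y)=\<\ch\phi,F_y\>$;
\item $\Av_{\bar{\mf n}^+_\mu}\phi$ is $\prod_i(q)_{\mu_i}$ times the
coefficient of $m_\mu$ in $(\ch\phi)[X/(1-q)]$;
\item $\Av_{\bar\g}\phi=(q^{-1})_n\,(\ch\phi)[1/(1-q^{-1})]$.
\end{enumerate}
\end{Lm}
\begin{proof}
The first formula holds for $\phi=N_\nu$ by definition. Since
$h_r[1/(1-q)]=1/(q)_r$ and $N_\nu(0)=\binom n\nu_q$, we have
$\phi(0)=(q)_n(\ch\phi)[1/(1-q)]$. Applying this in each block to
$\Res^+_\mu\phi$ gives the second formula. The third follows in the same
way from $\Av_{\bar\g}N_\nu=q^{-d_\nu}\binom n\nu_q=\binom n\nu_{q^{-1}}$.
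\end{proof}

\section{The slice and its height}

\subsection{} Let $\K$ be a non--archimedean local field of any
characteristic, with ring of integers $\O$, uniformizer $\varpi$, residue
field $\f$, and absolute value $|\cdot|=q^{-\val(\cdot)}$. Fix a partition
$\l$ of $n$. Let $V$ be the $\K$--vector space with basis $e_{i,j}$
indexed by the boxes of $\l$, where $i$ is the row and $j$ is the column.
Let $V_i$ be the span of the first $i$ rows. We put $G={\rm GL}(V)$ and
$\g=\End(V)$. We denote by $\mf p\subset\g$ the stabilizer of the flag
$(V_i)$, by $\mf u$ its nilradical, and by $U$ the group $1+\mf u$.

Let $f$ be the operator which sends $e_{i,j}$ to $e_{i+1,j}$ if
$(i+1,j)\in\l$, and to zero otherwise. It is nilpotent of shape $\l$. The
transversal slice of \cite{mv} is
$$
S=\{x\in f+\mf p~:~xe_{i,j}=e_{i+1,j}\ \text{ whenever }(i+1,j)\in\l\}.
$$
We have $S=f+\mf a$, where $\mf a$ is spanned by $\sum_i\l_i^2=n^2-2d_\l$
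matrix units. All these objects are defined over $\Z$. The first part of
the following lemma is a form of a standard decomposition; compare
\cite{gg}.

\begin{Lm}\label{slice}
The map $U\times S\to f+\mf p$, $(u,x)\mapsto uxu^{-1}$, is an isomorphism
of schemes over $\Z$. Over any field, $[\g,x]+\mf a=\g$ for all $x\in S$.
\end{Lm}
\begin{proof}
Conjugation by $U$ preserves $f+\mf p$. For $x\in f+\mf p$, the formula
$ue_{i,j}=x^{i-1}e_{1,j}$ defines an element of $U$, and it is the only one
for which $u^{-1}xu\in S$. This proves the first claim. Differentiating,
we obtain $[\mf u,x]+\mf a=\mf p$ for $x\in S$. An element $z$ orthogonal
to $[\g,x]+\mf a$ therefore lies in $\mf u$ and commutes with $x$. It
vanishes on $V_1$, which generates $V$ under $x$, so $z=0$.
\end{proof}

\subsection{} Let $L_0$ be the lattice spanned by the $e_{i,j}$, and let
$E=L_0\cap V_1$. Denote by $S^{\rm int}$ the set of $x\in S(\K)$ whose
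characteristic polynomial has coefficients in $\O$. For such $x$,
$$
L(x)=E+xE+\cdots+x^{n-1}E
$$
is the smallest $x$--stable lattice containing $E$, and it contains
$L_0$. We define the \emph{height} of $x$ by
$$
H(x)=q^{\hgt(x)}=[L(x):L_0].
$$
Thus $H(x)$ is the largest absolute value of a maximal minor of the
matrix with columns $x^me_{1,j}$, $0\leq m<n$. It equals $1$ exactly on
$S(\O)$.

Suppose that a subspace $D$ generates an $n$--dimensional space under an
operator $y$, and let $D_i=D+yD+\cdots+y^{i-1}D$. The numbers $\dim
D_i/D_{i-1}$ form a partition of $n$, called the \emph{profile} of
$(y,D)$. For $x\in S^{\rm int}$, let $\bar x$ be the operator induced on
$\bar L=L(x)/\varpi L(x)$, and let $\nu(x)$ be the profile of $\bar x$ and
the image of $E$.

\begin{Lm}\label{rank}
For $x\in S^{\rm int}$ we have $\nu(x)\leq\l$. If $\bar x$ is nilpotent of
shape $\kappa$, then $\kappa\leq\l$, with equality if and only if $x\in
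f+\varpi\mf a(\O)$.
\end{Lm}
\begin{proof}
The space $D_i$ is the image of $\sum_{m<i}x^mE\subset L(x)\cap V_i$, so its
dimension is at most $\l_1+\cdots+\l_i$. If $\bar x$ is nilpotent, then
$D_i$ maps onto $\bar L/\bar x^i\bar L$. Hence $\kappa\leq\nu(x)\leq\l$.

Assume that $\kappa=\l$. By Nakayama's lemma, $L(x)\cap
V_i=\sum_{m<i}x^mE$ for all $i$. The vector $x^{i-1}e_{1,j}$ equals
$e_{i,j}$ if $(i,j)\in\l$, and lies in $V_{i-1}$ otherwise. Induction on
$i$ gives $L(x)=L_0$, so $x\in S(\O)$. Comparing dimensions, we also have
$D_i\cap\bar x^i\bar L=0$. If the $j$--th column of $\l$ has length $i$,
then $\bar xe_{i,j}=\bar x^ie_{1,j}$ lies in this intersection. Thus $\bar
x=f$. The converse is clear.
\end{proof}

\subsection{} Let $K={\rm GL}(L_0)$. The measures on $G$, $U$, $\g$, $S$
and $f+\mf p$ are the Haar measures, or their translates, which give
volume one to the points over $\O$. The isomorphism of Lemma \ref{slice}
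has Jacobian $\pm1$, so it preserves these measures.

The same lemma identifies $\Y=G\times S$ with the quotient of
$G\times(f+\mf p)$ by the action $u(g,x)=(gu^{-1},uxu^{-1})$. For an
integrable function $\Psi$ on $\Y$ it gives
\begin{equation}\label{fubini}
\int_{G\times S}\Psi\,dg\,dx=\int_{G/U}\int_{f+\mf p}\Psi(g,x)\,dx\,dg .
\end{equation}
The quantities
$$
y=gxg^{-1}\in\g,\qquad v=g|_{V_1}\in\Hom(V_1,V),\qquad \det g
$$
are invariant under $U$, so they are functions on $\Y$. Left translation
by $k\in K$ preserves the measure on $\Y$ and sends $(y,v)$ to
$(kyk^{-1},kv)$. There is also a second family of symmetries, the
\emph{feedback transformations}.

\begin{Lm}\label{feedback}
For $a\in\Hom(V,V_1)$, the map $(g,x)\mapsto(g,x+ag)$ on $G\times(f+\mf p)$
descends to a measure preserving bijection of $\Y$. It fixes $\det g$ and
sends $(y,v)$ to $(y+va,v)$.
\end{Lm}
\begin{proof}
We have $ag\in\Hom(V,V_1)\subset\mf p$. The map commutes with $U$ because
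$U$ fixes $V_1$ pointwise. In the inner integral of (\ref{fubini}) it acts
by a translation.
\end{proof}

\section{Orbital integrals}

\subsection{} For $r\geq0$, consider the compact open subsets of $\Y$
\begin{align*}
\tilde\Y_r&=\{\,yL_0\subset L_0,\ \ vE\subset L_0,\ \ \val\det g=r\,\},\\
\Y_r&=\{\,(g,x)\in\tilde\Y_r~:~\O[y]\,vE=L_0\,\}.
\end{align*}
For $x\in S$ and $L=g^{-1}L_0$, the first set is defined by the conditions
that $L$ is $x$--stable and contains $L_0$ with index $q^r$. The second is
defined by $L=L(x)$ and $\hgt(x)=r$. Both sets are stable under $K$ and
under feedback by $\Hom(L_0,E)$.

Let $\tilde\sigma_r$ and $\sigma_r$ be the images under $y$ of the measures
on these sets. They are $K$--invariant measures on $\g(\O)$. If $\Phi$ is a
$K$--invariant function on $\g(\O)$ and $L$ is an $x$--stable lattice, we
write $\Phi(x|L)$ for the value of $\Phi$ on the matrix of $x$ in a basis of
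$L$. Integration over $G$ gives
\begin{equation}\label{sigma}
\sigma_r(\Phi)=\int_{\hgt(x)=r}\Phi(x|L(x))\,dx,\qquad
\tilde\sigma_r(\Phi)=\sum_{[L:L_0]=q^r}\ \int_{xL\subset L}\Phi(x|L)\,dx,
\end{equation}
where $x$ runs over $S^{\rm int}$. Define $\phi_r,\tilde\phi_r\in\cal C_n$ by
$$
\sigma_r(\Phi)=\Av_{\bar\g}(\phi_r\Phi),\qquad
\tilde\sigma_r(\Phi)=\Av_{\bar\g}(\tilde\phi_r\Phi)
$$
for all functions $\Phi$ which factor through the reduction $y\mapsto\bar
y$. For $\sigma_r$, nothing is lost by passing to the reduction.

\begin{Prop}\label{congruence}
We have $d\sigma_r(y)=\phi_r(\bar y)\,dy$.
\end{Prop}
\begin{proof}
Choose $a\in\Hom(L_0,E)$ and $b\in\g(\O)$ independently according to Haar
measure. Feedback by $\varpi a$, followed by translation by $1+\varpi b$,
preserves the measure on $\Y_r$. It replaces $y$ by $y+\varpi\theta(a,b)$,
where
$$
\theta(a,b)=\varpi^{-1}\big((1+\varpi b)(y+\varpi va)(1+\varpi b)^{-1}-y\big).
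$$
It is enough to show that $\theta(a,b)$ is uniformly distributed on
$\g(\O)$ for each fixed point of $\Y_r$.

The map $\theta$ is given by restricted power series over $\O$, congruent
modulo $\varpi$ to the linear map $va+[b,y]$. This linear map is surjective
modulo $\varpi$. Indeed, an element $z\in\bar\g$ orthogonal to its image
commutes with $\bar y$ and kills the image of $\bar v$. That image
generates $L_0/\varpi L_0$ under $\bar y$, so $z=0$. After adjoining
suitable linear coordinates, $\theta$ becomes congruent to an invertible
linear map, and is then a bijective isometry by Hensel's lemma. Hence
$\theta$ carries Haar measure to Haar measure.
\end{proof}

By Lemma \ref{slice}, the map $y:G\times S\to\g$ is a submersion. The
integral of the characteristic function of $\Y_r$ along its fibers is a
locally constant density for $\sigma_r$. Consequently, for \emph{every}
$y\in\g(\O)$,
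\begin{equation}\label{orbital}
\phi_r(\bar y)=\int_{\{(g,x)\in\Y_r\,:\,gxg^{-1}=y\}}\frac{dg\,dx}{dy}.
\end{equation}
These are the orbital integrals which we are going to compute.

\subsection{} The measures $\tilde\sigma_r$ are useful because their
Fourier coefficients are easy to locate.

\begin{Prop}\label{support}
The function $\tilde\phi_r$ is a combination of the $N_\mu$ with
$\mu\geq\l$.
\end{Prop}
\begin{proof}
For $z\in\bar\g$, compute the integral of $\psi(\tr\bar yz)$ over
$\tilde\Y_r$ using (\ref{fubini}). The conditions on $v$ and $\det g$ do not
involve $x$. For fixed $g$, the inner integral is therefore either empty
or a multiple of an integral over a coset of the additive group
$g\mf pg^{-1}\cap\g(\O)$. The reduction of this group is the stabilizer of
the flag obtained by reducing the modules $gV_i\cap L_0$, and that flag has
type $\l$. The inner integral vanishes unless $z$ is in the nilradical of
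this stabilizer. By (\ref{hall}), such a $z$ has shape at least $\l$. Now
apply Lemma \ref{fourier}.
\end{proof}

\subsection{} We next compare the two families of functions. Put
$\phi=\sum_rt^r\phi_r$ and $\tilde\phi=\sum_rt^r\tilde\phi_r$.

\begin{Prop}\label{plethysm}
Each $\phi_r$ belongs to $\cal U_n$, and
$\ch\tilde\phi=(\ch\phi)[X/(1-t)]$.
\end{Prop}
\begin{proof}
Let $\Phi\in\cal C_n$, regarded as a function on $\g(\O)$. Every $x$--stable
lattice containing $L_0$ contains $L(x)$. In the second formula of
(\ref{sigma}), separate the terms according to the value $r'$ of $\hgt(x)$,
and apply Proposition \ref{congruence}. We obtain
\begin{equation}\label{lattices}
\tilde\sigma_r(\Phi)=\sum_{r'\leq r}\ \sum_{[L:L_0]=q^{r-r'}}\
\int_{\End(L_0)\cap\End(L)}\phi_{r'}(y|L_0)\,\Phi(y|L)\,dy .
\end{equation}

The $K$--orbits of lattices $L\supset L_0$ are indexed by the compositions
$m=(m_0,m_1,\dots)$ of $n$. A representative is
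$L=\bigoplus_j\varpi^{-j}M_j$, where $L_0=\bigoplus_jM_j$ and $M_j$ has rank
$m_j$. The length of $L/L_0$ is $\sum_jjm_j$. The orbit has
$$
\binom nm_q\,q^{\sum_{i<j}(j-i-1)m_im_j}
$$
elements, by the usual formula for the volume of a double coset
\cite[V.2]{macdonald}.

Write $y$ in blocks $y_{ij}\in\Hom(M_j,M_i)$. It preserves $L$ exactly when
$\varpi^{j-i}$ divides $y_{ij}$ for all $i<j$. The domain of integration thus
has volume $q^{-\sum_{i<j}(j-i)m_im_j}$. The reduction of $y$ on $L_0$ is
block lower triangular, with blocks $y_{ij}$ for $i\geq j$. Its reduction on
$L$ is block upper triangular, with blocks $\varpi^{i-j}y_{ij}$ for $i\leq
j$. The two reductions share their diagonal blocks, and all the blocks
listed are otherwise independent and uniformly distributed. The orbit
therefore contributes
$$
\binom nm_q\,q^{-d_m}\Av_{\bar{\mf p}_m}\big(\Phi\cdot\Res^-_m\phi_{r'}\big)
=\Av_{\bar\g}\big(\Phi\cdot\Ind_m\Res^-_m\phi_{r'}\big)
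$$
to (\ref{lattices}). On the left, $\Res^-_m\phi_{r'}$ is evaluated on the
diagonal blocks. Since $\Phi$ is arbitrary,
\begin{equation}\label{indres}
\tilde\phi=\sum_m t^{m_1+2m_2+\cdots}\,\Ind_m\Res^-_m\phi .
\end{equation}

The coefficient of $t^r$ on the right is $\phi_r$ plus terms involving only
the $\phi_{r'}$ with $r'<r$. Proposition \ref{support}, Lemma \ref{hopf} and
induction on $r$ show that $\phi_r\in\cal U_n$. By Lemma \ref{hopf} again,
$\ch$ transforms the right side of (\ref{indres}) into
$(\ch\phi)[X+tX+t^2X+\cdots]$.
\end{proof}

\subsection{} We now have both triangularity properties at our disposal.

\begin{Thm}\label{density}
We have
\begin{equation}\label{chphi}
\ch\phi=\frac{q^{d_\l}}{(q)_n}\,P_\l[(1-q)X].
\end{equation}
Consequently, for every $y\in\g(\O)$, the orbital integrals (\ref{orbital})
satisfy
$$
\sum_{r\geq0}t^r\phi_r(\bar y)=\frac{q^{d_\l}}{(q)_n}\,
\big\<P_\l[(1-q)X],F_{\bar y}\big\>.
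$$
\end{Thm}
\begin{proof}
Let $Z=(\ch\phi)[X/(1-q)]$. By Proposition \ref{plethysm} we have
$Z[\frac{1-q}{1-t}X]=\ch\tilde\phi$. By Proposition \ref{support}, this is a
combination of the $h_\mu$ with $\mu\geq\l$.

By Lemma \ref{evaluation}, the coefficient of $m_\mu$ in $Z$ is
$\Av_{\bar{\mf n}^+_\mu}\phi$ divided by $\prod_i(q)_{\mu_i}$. The elements of
$\bar{\mf n}^+_\mu$ have shape at least $\mu$. On the other hand,
(\ref{sigma}) and Lemma \ref{rank} show that $\phi$ vanishes on every
nilpotent element whose shape is not at most $\l$. The coefficient
therefore vanishes unless $\mu\leq\l$.

For $\mu=\l$, only the conjugacy class $\cal O$ of shape $\l$ contributes.
Lemma \ref{rank} and (\ref{sigma}) give $\phi_r=0$ on $\cal O$ for $r>0$, and
$$
q^{-n^2}\,|\cal O|\;\phi_0|_{\cal O}=\vol\big(f+\varpi\mf a(\O)\big)=q^{2d_\l-n^2}.
$$
By (\ref{hall}), the set $\cal O\cap\bar{\mf n}^+_\l$ has $|\cal O|/\binom
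n\l_q$ elements. Hence $\Av_{\bar{\mf n}^+_\l}\phi=q^{d_\l}/\binom n\l_q$, and
the coefficient of $m_\l$ in $Z$ is $q^{d_\l}/(q)_n$. Lemma
\ref{characterization} now gives (\ref{chphi}). The second formula follows
from Lemma \ref{evaluation}.
\end{proof}

\section{Height zeta functions}

\subsection{} Let $\mu$ be a composition of $n$. The cotangent bundle $\cal
T_\mu$ of the scheme of flags of type $\mu$ in $L_0$ consists of the pairs
$(\cal F,y)$ with $y\cal F_i\subset\cal F_{i-1}$ for all $i$. It is smooth over
$\O$, of relative dimension $2d_\mu$. It has a canonical invariant volume
form $\omega_\mu$ which vanishes nowhere. Let $\pi:\cal T_\mu\to\g$ be the
projection, and put
$$
\M_{\l\mu}=\pi^{-1}(S),\qquad d=d_\mu-d_\l .
$$
By Lemma \ref{slice}, the equivariant map $\pi$ is transversal to $S$. Thus
$\M_{\l\mu}$ is smooth over $\O$, of relative dimension $2d$ when it is not
empty. Let $\omega$ be the quotient of $\omega_\mu$ by the coordinate volume
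form of $\g/\mf a$. Up to sign, this is the Liouville form of the
Hamiltonian reduction of $\cal T_\mu$ by $U$. The image of $\M_{\l\mu}(\K)$
consists of nilpotent elements of $S$, so the height is defined on
$\M_{\l\mu}(\K)$.

\begin{Thm}\label{main}
Let $\l$ be a partition and $\mu$ a composition of $n$. For ${\rm
Re}\,s>\l_1-1$, the following integral converges absolutely, and
$$
q^{d}\int_{\M_{\l\mu}(\K)}H^{-s}\,|\omega|=u_{\l\mu}(q,q^{-s}).
$$
\end{Thm}
\begin{proof}
Consider the manifold
$$
B=\{(g,x,\eta)\in G\times S\times\cal T_\mu(\K)~:~gxg^{-1}=\pi(\eta)\},
$$
with the quotient of $dg\,dx\,|\omega_\mu|$ by Haar measure on $\g$. By Lemma
\ref{slice}, its projections to $G$ and to $\cal T_\mu(\K)$ are submersions.
We compute in two ways the volume of the compact subset $B_r$ defined by
$(g,x)\in\Y_r$.

The form $\omega_\mu$ and the measure on $\g$ are $G$--invariant. The map
$(g,x,\eta)\mapsto(g,g^{-1}\eta)$ therefore identifies $B$, as a measure
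space, with $G\times\M_{\l\mu}(\K)$. For a given $x$, the elements $g$ with
$(g,x)\in\Y_r$ form a coset of $K$ if $\hgt(x)=r$, and there are none
otherwise. Hence $\vol(B_r)$ is the volume of the subset of $\M_{\l\mu}(\K)$
on which $\hgt=r$.

Next, integrate first along the fibers over $\cal T_\mu(\K)$ and use
(\ref{orbital}). Since flag varieties are proper, $\pi^{-1}(\g(\O))=\cal
T_\mu(\O)$. Each residue class in $\cal T_\mu(\O)$ has volume $q^{-2d_\mu}$.
It follows that
$$
\vol(B_r)=q^{-d_\mu}\binom n\mu_q\Av_{\bar{\mf n}^+_\mu}\phi_r .
$$
Lemma \ref{evaluation} and (\ref{chphi}) now give
$$
\sum_{r\geq0}t^r\vol(B_r)=q^{d_\l-d_\mu}\,u_{\l\mu}(q,t).
$$
The denominators $1-q^at^{l+1}$ do not vanish for $|t|<q^{1-\l_1}$, so the
series converges absolutely in this disc.
\end{proof}

For example, the minimal resolution of the Kleinian singularity of type
$A_2$ corresponds to $\l=(2,1)$ and $\mu=(1,1,1)$. Its zeta function is
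$$
\frac{(1-t)(2+q+t+2qt)}{q\,(1-qt^2)},\qquad t=q^{-s}.
$$
In general, the left side of the formula in Theorem \ref{main} continues to
a rational function of $q^{-s}$. Its limit as $s\to+\infty$ is
$q^{-d}|\M_{\l\mu}(\f)|$. Because $P_\l(q,q)$ is a Schur function, its value
at $s=-1$ is the Kostka number $K_{\l\mu}$.

\subsection{} The same integrals relate $P_\l(q,t)$ to the Demazure
characters $P_\nu(q,0)$. For a partition $\nu$ of $n$, let
$$
v_{\l\nu}(t)=\int_{\{x\in S^{\rm int}\,:\,\nu(x)=\nu\}}t^{\hgt(x)}\,dx .
$$

\begin{Thm}\label{demazure}
We have
$$
P_\l(X;q,t)=\sum_{\nu\leq\l}q^{d_\nu-d_\l}\,v_{\l\nu}(t)\,P_\nu(X;q,0).
$$
\end{Thm}
\begin{proof}
We first recall Brunovsk\'y's normal form \cite{brunovsky}, with a proof
valid over $\f$. It states that two pairs $(y,D)$ with the same profile
$\nu$ are related by a change of basis and by the addition to $y$ of an
operator with image in $D$.

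Choose a basis of $D$ such that, for each $i$, the map $y^{i-1}$ takes the
first $\nu_i$ vectors to a basis of $D_i/D_{i-1}$ and the remaining ones to
zero in that quotient. This identifies $(y,D)$ with $(x,V_1)$ for some $x\in
f+\mf p$, where the notation of Section 3.1 now refers to $\nu$ and to the
field $\f$. Let $f^-$ send $e_{i,j}$ to $e_{i-1,j}$, and $V_1$ to zero. The
affine map $u\mapsto1+f^-(ux-f)$ preserves $U$ and has nilpotent linear
part, so it has a fixed point $u$. Since $ff^-$ is the identity modulo
$V_1$, the operator $uxu^{-1}-f$ has image in $V_1$, as required.

The part of $\Y_r$ on which $\nu(x)=\nu$ is stable under $K$ and under
feedback by $\Hom(L_0,E)$. By the normal form, the distribution of $\bar y$
on this part is its total mass times a probability measure which depends
only on $\nu$. Taking $\l=\nu$ and $r=0$ shows that the density of this
probability measure is the function $\phi_0$ attached to $\nu$, which we
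denote by $\phi_0^\nu$. Thus $\phi=\sum_\nu v_{\l\nu}(t)\phi^\nu_0$. Apply
(\ref{chphi}) to both sides. The restriction $\nu\leq\l$ comes from Lemma
\ref{rank}.
\end{proof}

\subsection{} We record three further evaluations. Put
$n(\l')=\sum_i\binom{\l_i}2=\binom n2-d_\l$.

\begin{Cor}\label{values}
\begin{enumerate}
\item The integral over all of $S^{\rm int}$ is
$$
\int_{S^{\rm int}}t^{\hgt(x)}\,dx=\prod_{\square\in\l}
\frac{1-q^{-a'}t^{l'+1}}{1-q^at^{l+1}} .
$$
\item Let $\chi\in\f[z]$ be monic and squarefree of degree $n$, with
irreducible factors of degrees $\rho_1,\dots,\rho_k$. Let $S_\chi\subset
S^{\rm int}$ consist of the elements whose characteristic polynomial
reduces to $\chi$. Then
$$
q^{n+n(\l')}\int_{S_\chi}t^{\hgt(x)}\,dx=(-1)^{n-k}\,\<P_\l,p_\rho\>.
$$
\item Let $\l=(w^\ell)$ be a rectangle and let $y\in\g(\O)$. For $t=q^{-s}$
and ${\rm Re}\,s$ large,
$$
\int\big|\det(v,yv,\dots,y^{\ell-1}v)\big|^{s-w}\,dv
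=(-1)^nq^{-n-n(\l')}\big\<P_\l[(1-q)X],F_{\bar y}\big\>.
$$
The integral is over the $n\times w$ matrices $v$ over $\O$ whose columns
generate $\O^n$ under $y$, and $dv$ gives volume one to all integral
matrices.
\end{enumerate}
\end{Cor}
\begin{proof}
Throughout we use $(q^{-1})_n=(-1)^nq^{-\binom{n+1}2}(q)_n$.

The first integral is $\Av_{\bar\g}\phi$. By Lemma \ref{evaluation} and
(\ref{chphi}), it equals $(-1)^nq^{-n(\l')}P_\l[-1]$. The specialization
formula \cite[VI (6.17)]{macdonald}, taken at $u=t^{-1}$, gives
$$
P_\l[-1]=\prod_{\square\in\l}\frac{t^{l'+1}-q^{a'}}{1-q^at^{l+1}},
$$
and the first claim follows.

The matrices over $\f$ with characteristic polynomial $\chi$ form a single
conjugacy class, of size $q^{n^2}(q^{-1})_n/\prod_i(q^{\rho_i}-1)$. For $y$ in
this class, the stable subspaces are the sums of irreducible summands, so
$F_y=p_\rho$. The second claim follows from (\ref{sigma}) and Theorem
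\ref{density}.

For a rectangle, $(g,x)\mapsto(y,v)$ is an isomorphism over $\Z$ from
$G\times S$ onto the open set where the determinant in (3) is invertible,
and that determinant equals $\det g$. The Jacobian with respect to an
invariant form on $G$ is a unit, hence is $\pm$ a power of $\det g$. By
equivariance the exponent is $w$. An integral invariant form gives $K$ the
volume $(q^{-1})_n$, so
$$
dy\,dv=(q^{-1})_n\,|\det g|^w\,dg\,dx .
$$
By (\ref{orbital}), the integral in (3) is $(q^{-1})_n\,\phi(\bar y)$, and
Theorem \ref{density} applies.
\end{proof}

\subsection{}\label{other} Quiver varieties exist for all simply laced
root systems, but Theorem \ref{main} does not extend to them. Let $\theta$
be the highest root of an irreducible simply laced root system with
exponents $m_i$ and Coxeter number $h$. Put $\varepsilon=\sum_it^{m_i-1}$, and
let $\chi_\theta$ be the adjoint character. The difference
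$P_\theta-\chi_\theta$ is a constant. At the point where $e^\alpha=t$ for every
simple root $\alpha$, the evaluation formula \cite[5.3]{mac-hecke} and the
description of the exponents by heights of roots give
$$
P_\theta=t^{1-h}\varepsilon\,\frac{(1-t^h)(1-qt^h)}{(1-t)(1-qt^{h-1})},\qquad
\chi_\theta=t^{1-h}\varepsilon\,\frac{1-t^{h+1}}{1-t}.
$$
Therefore
$$
P_\theta=\chi_\theta+\varepsilon\,\frac{q-t}{1-qt^{h-1}} .
$$
In types $D$ and $E$ we have $h\geq6$, and $2$ is not an exponent. The
coefficient of $t$ in the constant term of $P_\theta$ is then $-1$. This
constant term cannot be the generating function of the volumes of the
level sets of any height.

\end{document}
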